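\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bempty}{\boldsymbol{\emptyset}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
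\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\title{A short proof of the classification of canonical basic sets
for Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bH$ be an Ariki-Koike algebra at a root of unity in characteristic zero.
Each weight sequence $\bm$ orders the rows of its decomposition matrix, and
Gerber's classification describes the $\bm$ for which $\bH$ has a canonical basic
set. We replace its three cases by one criterion: such a set exists exactly when
the chambers adjacent to $\bm$ carry the same twisted Uglov multipartitions.
The proof consists in moving $\bm$ along a short segment. We also show that the
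asymptotic and singular cases of the original statement need correcting, and we
prove the corrected statements.
\end{abstract}

\section{Introduction}

The simple modules of a symmetric group in characteristic $e$ are labelled by
$e$-regular partitions, and the labels can be read from the decomposition matrix:
in each column, take the most dominant partition that occurs. The canonical basic
sets of Geck and Rouquier \cite{GR} carry this recipe over to Hecke algebras.
For an Ariki-Koike algebra, dominance is replaced by a family of orders $\ll_\bm$
on $l$-partitions, or by a family of $\ba$-functions, indexed by $\bm\in\Q^l$.

Geck and Jacon \cite{GJ} proved that Uglov multipartitions form a canonical basic
set when $\bm$ lies in certain open chambers. For these chambers, Chlouveraki,
Gordon and Griffeth \cite{CGG} gave a construction through Cherednik algebras,
and Bowman \cite{Bo} obtained cellular bases over any field. The bijections that
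relate neighbouring chambers are studied in \cite{Lo,JL}.

The case of arbitrary $\bm$ is the subject of Gerber's paper \cite{Ge}. Its main
result \cite[Theorems 6.5 and 6.7]{Ge} involves a union of hyperplanes $\sP$ and
makes three assertions, for $\ll_\bm$ and for the $\ba$-function.
\begin{itemize}
\item[(R)] For \emph{regular} $\bm$, that is $\bm\notin\sP$, twisted Uglov
multipartitions form a canonical basic set.
\item[(A)] For \emph{asymptotic} $\bm$, twisted Kleshchev multipartitions do.
\item[(S)] For \emph{singular} $\bm$, that is $\bm\in\sP$ and not asymptotic,
there is no canonical basic set.
\end{itemize}
The proof there builds twisted Fock spaces with their canonical bases, estimates
the effect of a perturbation of $\bm$ on $\ll_\bm$, and treats (A) and (S)
separately.

We need neither the twisted Fock spaces nor the estimates. Assertion (R) comes
from renumbering components. A single short argument
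(Proposition~\ref{criterion}) then decides existence for every $\bm$ and for both
orders. It also reveals that (A) and (S) are false as literally stated. The exact
situation is as follows (see Theorem~\ref{main}).
\begin{itemize}
\item Two meanings of ``asymptotic'' are treated as equivalent in \cite{Ge}.
Assertion (A) fails for the one given as the definition (Example~\ref{exA}).
We prove it for the one used in the proof.
\item Assertion (S) fails for $l=3$ with either meaning (Example~\ref{exS}).
We prove it for $l=2$ with either meaning. In every level, existence is equivalent
to an explicit asymptotic condition for each hyperplane through $\bm$.
\end{itemize}

As in \cite{Ge}, the theorem of Geck and Jacon on open chambers is taken as known,
and so is Ariki's theorem, of which a weak form is invoked in Section~\ref{sing}.
No result of \cite{Ge} is used. The idea of comparing $\bm$ with nearby regular
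weight sequences is Gerber's. The affine function that replaces his estimates is,
up to normalisation, the $c$-function of Cherednik algebras, which was applied to
basic sets in \cite{CGG}. The operator in Lemma~\ref{twin} is the usual one from
skew Howe or level-rank duality \cite{Ho,Ug}.

Section~\ref{prelim} fixes notation. Section~\ref{reg} deals with regular $\bm$,
and Section~\ref{arb} proves the general criterion. Sections~\ref{asym}
and~\ref{sing} apply it to asymptotic and singular $\bm$.

\medskip
\textbf{MSC:} 05E10, 20C08.

\section{Preliminaries}\label{prelim}

\subsection{General notation}

Fix integers $l,n\geq1$ and $e\geq2$, a multicharge $\br\in\Z^l$, and put
$\cC_e=\br+e\Z^l$. Let $\Pi_l(n)$ be the set of $l$-partitions
$\bla=(\la^1,\dots,\la^l)$ of rank $n$. We identify $\bla$ with its set of nodes
$(a,b,c)$, $1\leq b\leq\la^c_a$, and write $\ell(\la^c)$ for the number of non-zero
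parts of $\la^c$. Given $\bs\in\Z^l$, the \emph{content} of $(a,b,c)$ is
$b-a+s_c$. An \emph{$i$-node} is a node of content $i$ modulo $e$. For an
$l$-tuple $x$ and $\si\in\fS_l$, put $x^\si=(x_{\si(1)},\dots,x_{\si(l)})$.

For weakly decreasing, finitely supported sequences $\alpha,\beta$ with the same
sum, $\alpha\unrhd\beta$ means that $\sum_{i\leq j}(\alpha_i-\beta_i)\geq0$ for
all $j$. If moreover $\alpha\neq\beta$, we write $\alpha\rhd\beta$.

\subsection{Ariki-Koike algebras and decomposition numbers}

Let $k$ be a field of characteristic zero and let $\zeta\in k^\times$ have order
$e$. The algebra $\bH_n$ is generated over $k$ by $T_0,\dots,T_{n-1}$, subject to
the braid relations of type $B_n$ and to
\[
(T_0-\zeta^{r_1})\cdots(T_0-\zeta^{r_l})=0,\qquad (T_i-\zeta)(T_i+1)=0\quad(i\geq1).
\]
It is the specialisation $u\mapsto\zeta$, $V_c\mapsto\zeta^{r_c}$ of the generic
algebra, whose simple modules $E^{\bla}$, $\bla\in\Pi_l(n)$, are constructed in
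\cite{AK}. For $M\in\Irr(\bH_n)$, let $d_{\bla,M}=d^{\,\br}_{\bla,M}$ be the
decomposition numbers, and put $\sS(M)=\{\bla\mid d_{\bla,M}\neq0\}$.

We use two features of the construction in \cite{AK}. First, $E^{\bla}$ depends
only on the set of pairs $(V_c,\la^c)$, and not on their numbering. Therefore
\begin{equation}\label{sym}
d^{\,\bs^\tau}_{\bla^\tau,M}=d_{\bla,M}\qquad(\bs\in\cC_e,\ \tau\in\fS_l).
\end{equation}
Second, for $n'\leq n$ and $\bmu\in\Pi_l(n')$, the module $E^{\bmu}$ occurs in the
restriction of $E^{\bla}$ if and only if $\bmu\subseteq\bla$. Decomposition
commutes with restriction, so for $N\in\Irr(\bH_{n'})$ we have
$\sum_M d_{\bla,M}[\Res M:N]=\sum_{\bmu}[\Res E^{\bla}:E^{\bmu}]\,d_{\bmu,N}$.
All terms are non-negative, whence
\begin{equation}\label{branch}
\{\bla\in\Pi_l(n)\mid\bla\text{ contains an element of }\sS(N)\}
=\bigcup_{[\Res M:N]\neq0}\sS(M).
\end{equation}

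\subsection{Canonical basic sets}

Let $\bm\in\Q^l$, and choose an integer $p$ with $p+m_c>n+1$ for all $c$. For
$\bla$ of rank at most $n$, let
$\fb_\bm(\bla)=(\fb^1_\bm(\bla),\fb^2_\bm(\bla),\dots)$ list the numbers
\[
\max(\la^c_a-a+p+m_c,\,0)\qquad(a\geq1,\ 1\leq c\leq l)
\]
in weakly decreasing order. These are the entries of the shifted $\bm$-symbol of
$\bla$, followed by zeros. For $\bla,\bmu\in\Pi_l(n)$, one writes
$\bla\ll_\bm\bmu$ if $\bla=\bmu$ or $\fb_\bm(\bla)\rhd\fb_\bm(\bmu)$. Up to a
positive factor, the $\ba$-function is
\[
\ba^\bm(\bla)=\sum_{i\geq1}(i-1)\big(\fb^i_\bm(\bla)-\fb^i_\bm(\bempty)\big),
\]
see \cite[Proposition 5.5.11]{GJ}. Neither notion depends on $p$. The same $p$
serves on a neighbourhood of $\bm$, so $\fb_\bm(\bla)$ and $\ba^\bm(\bla)$ are
\emph{continuous} in $\bm$. We shall also use the \emph{affine} function of $\bm$
\[
h^\bm(\bla)=\sum_{(a,b,c)\in\bla}(b-a+m_c).
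\]

\begin{lem}\label{abel}
Let $\bla,\bmu\in\Pi_l(n)$. If $\fb_\bm(\bla)\rhd\fb_\bm(\bmu)$, then
$\ba^\bm(\bla)<\ba^\bm(\bmu)$ and $h^\bm(\bla)>h^\bm(\bmu)$. If
$\fb_\bm(\bla)=\fb_\bm(\bmu)$, both inequalities become equalities.
\end{lem}

\begin{proof}
Put $\alpha=\fb_\bm(\bla)$, $\beta=\fb_\bm(\bmu)$ and
$S_j=\sum_{i\leq j}(\alpha_i-\beta_i)\geq0$. Summation by parts gives
$\ba^\bm(\bmu)-\ba^\bm(\bla)=\sum_jS_j$. Adding a node $(a,b,c)$ raises one entry
from $x-1$ to $x=b-a+m_c+p$, and so raises the sum of the squares of the entries
by $2x-1$. Hence
\[
2\big(h^\bm(\bla)-h^\bm(\bmu)\big)=\sum_i(\alpha_i^2-\beta_i^2)
=\sum_i(\alpha_i-\beta_i)^2+2\sum_j(\beta_j-\beta_{j+1})S_j .\qedhere
\]
\end{proof}

\begin{defi}
A \emph{canonical basic set} for $(\bH_n,\br)$ with respect to $\ll_\bm$
(resp.\ $\ba^\bm$) is the image of an injection $\Irr(\bH_n)\to\Pi_l(n)$,
$M\mapsto\bla_M$, such that $d_{\bla_M,M}=1$ and every other $\bmu\in\sS(M)$
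satisfies $\bla_M\ll_\bm\bmu$ (resp.\ $\ba^\bm(\bla_M)<\ba^\bm(\bmu)$).
\end{defi}

By Lemma~\ref{abel}, in both cases $\bla_M$ is the unique minimiser of $\ba^\bm$
on $\sS(M)$. Note also that \emph{the set alone determines the labels $\bla_M$},
without reference to $\bm$. Indeed, let $M\mapsto\bla'_M\in\sS(M)$ be any bijection
onto the same set. Then $\ba^\bm(\bla_M)\leq\ba^\bm(\bla'_M)$ for all $M$, and the
two sides have the same sum over $M$. So $\bla'_M=\bla_M$.

\section{Canonical basic sets for regular $\bm$}\label{reg}

\subsection{Twisted Uglov multipartitions}

Let $\bs\in\Z^l$ and $\si\in\fS_l$. List the addable and removable $i$-nodes
$(a,b,c)$ of $\bla$ by increasing content, and those of equal content by
decreasing $\si(c)$. Write $A$ for an addable node and $R$ for a removable one,
and cancel factors $RA$ as long as possible. The leftmost remaining $R$, if any,
is the \emph{good} $i$-node. Let $\Phi^\si_\bs(n)$ be the set of $\bla\in\Pi_l(n)$
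that can be reduced to $\bempty$ by successively removing good nodes.

For $\si=\Id$ this is the set $\Phi_\bs(n)$ of Uglov multipartitions. Renumbering
the components shows that
\[
\Phi^\si_\bs(n)=\{\bla^\si\mid\bla\in\Phi_{\bs^{\si^{-1}}}(n)\},
\]
which is the twisted set $\si(\Phi_{\bs^{\si^{-1}}}(n))$ of \cite{Ge}. We attach
to it the non-empty chamber
\[
\sD^\si_\bs=\{\bs-\bv\mid \bv\in\Q^l,\ 0<v_{c'}-v_c<e
\text{ whenever }\si(c)<\si(c')\}.
\]

\begin{thm}[{Geck and Jacon, \cite[Theorem 6.7.2]{GJ}}]\label{GJ}
Let $\bs\in\Z^l$ and $\bm\in\sD^{\Id}_\bs$. Then $\Phi_\bs(n)$ is a canonical basic
set with respect to $\ll_\bm$ for the Ariki-Koike algebra with multicharge $\bs$.
\end{thm}

\begin{prop}\label{chamber}
Let $\bs\in\cC_e$, $\si\in\fS_l$ and $\bm\in\sD^\si_\bs$. Then $\Phi^\si_\bs(n)$ is
a canonical basic set for $(\bH_n,\br)$ with respect to $\ll_\bm$. In particular,
$|\Phi^\si_\bs(n)|=|\Irr(\bH_n)|$.
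\end{prop}

\begin{proof}
Put $\tau=\si^{-1}$. Then $\bm^\tau\in\sD^{\Id}_{\bs^\tau}$, so Theorem~\ref{GJ}
applies to $\bs^\tau$ and $\bm^\tau$. The map $\bla\mapsto\bla^\tau$ sends
$\Phi^\si_\bs(n)$ onto $\Phi_{\bs^\tau}(n)$, preserves decomposition numbers by
\eqref{sym}, and satisfies $\fb_{\bm^\tau}(\bla^\tau)=\fb_\bm(\bla)$.
\end{proof}

\subsection{Adapted multicharges and permutations}

From now on $\bm\in\Q^l$ is fixed, and $\bs$ is the \emph{adapted multicharge}: the
element of $\cC_e$ for which $\bv=\bs-\bm$ has all its coordinates in
$(-e/2,e/2]$. We call $\si\in\fS_l$ \emph{adapted} if $\si(c)<\si(c')$ implies
$v_c\leq v_{c'}$.

The set $\sP$ consists of those $\bm$ such that
$(r_c-m_c)-(r_{c'}-m_{c'})\in e\Z$ for some $c\neq c'$. Since $|v_c-v_{c'}|<e$,
this condition reads $v_c=v_{c'}$. So a regular $\bm$ has exactly one adapted
permutation $\si$, and lies in $\sD^\si_\bs$. This proves (R).

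\begin{cor}\label{regular}
If $\bm$ is regular and $\si$ is its adapted permutation, then $\Phi^\si_\bs(n)$ is
the canonical basic set with respect to $\ll_\bm$ and to $\ba^\bm$.
\end{cor}

\section{Canonical basic sets for arbitrary $\bm$}\label{arb}

Let $\si$ be adapted, and let $\bla^\si_M$ be the label of $M$ in the canonical
basic set $\Phi^\si_\bs(n)$. Let $\bar\si$ be the adapted permutation that orders
the indices with equal $v_c$ in the opposite way to $\si$. For all small rational
$\eps>0$,
\[
\bm^+:=\bm-\eps(\si(1),\dots,\si(l))\in\sD^\si_\bs,\qquad
\bm^-:=\bm+\eps(\si(1),\dots,\si(l))\in\sD^{\bar\si}_\bs .
\]
Applying Proposition~\ref{chamber} to $\bm^+$ and letting $\eps\to0$, we obtain
\begin{equation}\label{weak}
\fb_\bm(\bla^\si_M)\unrhd\fb_\bm(\bmu)\qquad\text{for all }\bmu\in\sS(M).
\end{equation}

\begin{prop}\label{criterion}
The following conditions are equivalent.
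\begin{itemize}
\item[(a)] $(\bH_n,\br)$ has a canonical basic set with respect to $\ll_\bm$.
\item[(b)] $(\bH_n,\br)$ has a canonical basic set with respect to $\ba^\bm$.
\item[(c)] The set $\Phi^\si_\bs(n)$ is the same for all adapted $\si$.
\end{itemize}
When they hold, the set in (c) is the canonical basic set in (a) and (b).
\end{prop}

\begin{proof}
Lemma~\ref{abel} gives (a)$\Rightarrow$(b), with the same set.

Assume (b), with labels $\bla_M$, and let $\si$ be adapted. For small $\eps$, the
finitely many strict inequalities $\ba^\bm(\bla_M)<\ba^\bm(\bmu)$,
$\bmu\in\sS(M)\setminus\{\bla_M\}$, remain true at $\bm^+$. The minimiser of
$\ba^{\bm^+}$ on $\sS(M)$ is $\bla^\si_M$, so $\bla_M=\bla^\si_M$. Thus the
canonical basic set equals $\Phi^\si_\bs(n)$ for every adapted $\si$, and (c) holds.

Assume (c), and let $\si$ be adapted. Since the set determines the labels,
$\bla^\si_M=\bla^{\bar\si}_M$. Let $\bmu$ be another element of $\sS(M)$. By
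Proposition~\ref{chamber} and Lemma~\ref{abel}, the affine function
$\bm'\mapsto h^{\bm'}(\bla^\si_M)-h^{\bm'}(\bmu)$ is positive at $\bm^+$ and at
$\bm^-$. It is therefore positive at their midpoint $\bm$. By Lemma~\ref{abel},
equality is impossible in \eqref{weak}. Hence $\bla^\si_M\ll_\bm\bmu$, and (a) holds.
\end{proof}

In view of this, we no longer specify which of the two orders is meant.

\section{Canonical basic sets for asymptotic $\bm$}\label{asym}

Let $\pi\in\fS_l$. The set $\cK^\pi_{\cC_e}(n)$ of $\pi$-twisted Kleshchev
multipartitions is defined like $\Phi^\si_\bs(n)$, except that the $i$-nodes are
listed first by decreasing $\pi(c)$, and then by increasing content within each
component. It depends on $\bs$ only through $\cC_e$. We say that $\pi$
\emph{reorders} $\bs$ if $\pi(c)<\pi(c')$ implies $s_c\geq s_{c'}$.

\begin{defi}
As in \cite[Definition 5.9]{Ge}, $\bm$ is \emph{asymptotic} if
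$\Phi_\bs(n)=\cK^\pi_{\cC_e}(n)$ for some $\pi$. We call $\bm$ \emph{strongly
asymptotic} if, for some $\pi$ reordering $\bs$, we have
$\Phi^\si_\bs(n)=\cK^\pi_{\cC_e}(n)$ for all $\si\in\fS_l$.
\end{defi}

The two notions are identified in \cite[Remarks 5.8 and 5.10]{Ge}, and the proof
of (A) there relies on the second. To compare the orders on nodes, say that $\bla$
is \emph{$(c,c')$-separated}, where $c\neq c'$, if
\[
\ell(\la^c)+\la^{c'}_1\leq s_c-s_{c'} .
\]
This property passes to every multipartition contained in $\bla$.

\begin{lem}\label{sep}
Let $\bla$ be $(c,c')$-separated, and let $\gamma,\gamma'$ be addable or removable
nodes of $\bla$ in components $c,c'$ respectively. Then the content of $\gamma'$ is
at most that of $\gamma$, with equality only if both nodes are addable.
\end{lem}

\begin{proof}
The content of $\gamma'$ is at most $s_{c'}+\la^{c'}_1$, and that of $\gamma$ is at
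least $s_c-\ell(\la^c)$. Each bound is attained only by an addable node.
\end{proof}

\begin{prop}\label{asymptotic}
If $\bm$ is strongly asymptotic, then $\cK^\pi_{\cC_e}(n)$ is the canonical basic
set. If $|s_c-s_{c'}|\geq n$ for all $c\neq c'$, then $\bm$ is strongly asymptotic.
\end{prop}

\begin{proof}
The first claim is a special case of Proposition~\ref{criterion}. For the second,
let $\pi$ reorder $\bs$. Every $\bla$ of rank at most $n$ is $(c,c')$-separated
whenever $\pi(c)<\pi(c')$. By Lemma~\ref{sep}, the Kleshchev list of its $i$-nodes
has weakly increasing contents, and nodes that share a content are addable. So
this list differs from the one defining $\Phi^\si_\bs(n)$ only by permutations of
consecutive letters $A$, and the good nodes are the same.
\end{proof}

For each $\pi$, the class $\cC_e$ contains a multicharge reordered by $\pi$ with
all gaps at least $n$. Hence $|\cK^\pi_{\cC_e}(n)|=|\Irr(\bH_n)|$ for all $\pi$.

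\begin{exa}[Failure of (A)]\label{exA}
Take $l=n=e=2$ and $\bm=\br=\bs=(1,0)$. Both permutations are adapted, and
\[
\Phi_\bs(2)=\cK^{\Id}_{\cC_e}(2)=\{(2,\emptyset),(1,1)\},\qquad
\Phi^{(12)}_\bs(2)=\{(2,\emptyset),(\emptyset,2)\}.
\]
So $\bm$ is asymptotic, and yet there is no canonical basic set. To see this
directly, let $M$ be the module $T_0\mapsto1$, $T_1\mapsto-1$. Then
$\sS(M)=\{(1,1),(\emptyset,2),(\emptyset,1^2)\}$. For $p=4$, the first two elements
both have $\fb_\bm=(5,4,3,2,2,1,1,0,\dots)$, and this dominates the sequence
$(4,4,3,3,2,1,1,0,\dots)$ of the third.
\end{exa}

\section{Canonical basic sets for singular $\bm$}\label{sing}

Call $(c,c')$ a \emph{tied pair} if $c\neq c'$, $v_c=v_{c'}$ and $s_c\geq s_{c'}$.
Tied pairs record the hyperplanes of $\sP$ through $\bm$, and they satisfy
$s_c-s_{c'}=m_c-m_{c'}$. We show that separation is needed for these pairs and for
no others.

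In the $\Q$-vector space with basis all $l$-partitions, let $f_i\bla$ be the sum
of the multipartitions obtained by adding an $i$-node to $\bla$. We use the
following part of Ariki's theorem (\cite{Ar96}, \cite[Theorem 12.5]{Ar02}): for
$M\in\Irr(\bH_n)$, the vector $B(M)=\sum_{\bla}d_{\bla,M}\bla$ is a linear
combination of the vectors $f_{i_1}\cdots f_{i_n}\bempty$. Put
\[
X_c(\bla)=\{\la^c_a-a+s_c\mid a\geq1\}.
\]
Adding a node of content $x$ to $\la^c$ replaces $x-1$ by $x$ in this set.

\begin{lem}\label{twin}
Let $(c,c')$ be tied, and let $\bla\in\sS(M)$ satisfy
$X_{c'}(\bla)\not\subseteq X_c(\bla)$. Then $\fb_\bm(\bmu)=\fb_\bm(\bla)$ for some
$\bmu\in\sS(M)$ different from $\bla$.
\end{lem}

\begin{proof}
Take an integer $P>n+\max_j|s_j|$, and let $W$ have basis $w_x$, $|x|\leq P$.
Identify each multipartition $\bmu$ of rank at most $n$ with the basis tensor of
$(\bigwedge W)^{\otimes l}$ whose $j$-th factor is the wedge, in decreasing order,
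of the $w_x$ with $x\in X_j(\bmu)$ and $x\geq-P$. In ranks less than $n$, the
operator $f_i$ is then the action of the element of $\mathfrak{gl}(W)$ that sends
$w_{x-1}$ to $w_x$ for $x\equiv i\pmod e$, $-P<x\leq P$, and kills the other basis
vectors.

Let $F_x$ contract factor $c'$ with $w_x^*$ and multiply factor $c$ by $w_x$, and
put $F=\sum_xF_x$. Since $\sum_xw_x\otimes w_x^*$ is invariant, $F$ commutes with
$\mathfrak{gl}(W)$. Also $F\bempty=0$, because
$X_{c'}(\bempty)\subseteq X_c(\bempty)$. By Ariki's theorem, $FB(M)=0$.

Now $F\bla$ is a non-empty signed sum of distinct basis tensors, one for each
$x\in X_{c'}(\bla)\setminus X_c(\bla)$. Such a tensor must also occur in $F\bmu$
for some other $\bmu\in\sS(M)$. As $F$ only moves an index from factor $c'$ to
factor $c$, the multiset union of $X_c$ and $X_{c'}$ is the same for $\bla$ and
$\bmu$, and so are the other $X_j$. Since $v_c=v_{c'}$, this gives
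$\fb_\bm(\bmu)=\fb_\bm(\bla)$.
\end{proof}

\begin{prop}\label{explicit}
Let $\si$ be adapted. A canonical basic set exists if and only if every element of
$\Phi^\si_\bs(n)$ is $(c,c')$-separated for every tied pair $(c,c')$.
\end{prop}

\begin{proof}
Suppose that the condition holds, and let $\si'$ be adapted. Passing from $\si$ to
$\si'$ only permutes consecutive nodes that have the same content and the same
value of $v_c$. For a multipartition contained in an element of $\Phi^\si_\bs(n)$,
the nodes that move are addable by Lemma~\ref{sep}, so the good nodes do not
change. Hence $\Phi^\si_\bs(n)\subseteq\Phi^{\si'}_\bs(n)$. These sets have the same
cardinality, and Proposition~\ref{criterion} applies.

Conversely, suppose that $(c,c')$ is tied and that some element of
$\Phi^\si_\bs(n)$ is not $(c,c')$-separated. Reduce it to $\bempty$ by removing good
nodes. Each step lowers $\ell(\la^c)+\la^{c'}_1$ by at most one, so we meet some
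$\bnu\in\Phi^\si_\bs(n')$, $1\leq n'\leq n$, with
$\ell(\nu^c)+\nu^{c'}_1=s_c-s_{c'}+1$. The integer
$\nu^{c'}_1-1+s_{c'}=s_c-\ell(\nu^c)$ lies in $X_{c'}(\bnu)$ but not in $X_c(\bnu)$.

Choose a row of $\bnu$, possibly empty, that gives the largest entry of
$\fb_\bm(\bnu)$. It is the first row of a component. Lengthen it by $n-n'$ nodes to
obtain $\bla\in\Pi_l(n)$. We still have $X_{c'}(\bla)\not\subseteq X_c(\bla)$: if an
element of $X_c$ or $X_{c'}$ moves, it lands above all the other elements of both.

By \eqref{weak} in rank $n'$, there is $N\in\Irr(\bH_{n'})$ with $\bnu\in\sS(N)$ and
$\fb_\bm(\bnu)\unrhd\fb_\bm(\bnu')$ for all $\bnu'\in\sS(N)$. By \eqref{branch},
there is $M$ such that $\bla\in\sS(M)$ and every $\bmu\in\sS(M)$ contains some
$\bnu'\in\sS(N)$. Each partial sum of $\fb_\bm$ grows by at most $n-n'$ from $\bnu'$
to $\bmu$, and by exactly $n-n'$ from $\bnu$ to $\bla$. Thus
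$\fb_\bm(\bla)\unrhd\fb_\bm(\bmu)$, and $\bla$ minimises $\ba^\bm$ on $\sS(M)$.
Lemma~\ref{twin} provides a second minimiser, so there is no canonical basic set.
\end{proof}

\begin{cor}\label{level2}
Let $l=2$ and $\bm\in\sP$. If $\bm$ is not strongly asymptotic, and in particular
if $\bm$ is singular, then there is no canonical basic set.
\end{cor}

\begin{proof}
Suppose that there is one. Both permutations $\si$ are adapted, so it equals
$\Phi^\si_\bs(n)$ for both. Let $(c,c')$ be tied, and choose $\pi$ with
$\pi(c)<\pi(c')$. By Proposition~\ref{explicit} and Lemma~\ref{sep}, the lists of
nodes defining $\Phi^\pi_\bs(n)$ and $\cK^\pi_{\cC_e}(n)$ agree on every
multipartition contained in an element of $\Phi^\pi_\bs(n)$. Hence
$\Phi^\pi_\bs(n)\subseteq\cK^\pi_{\cC_e}(n)$. The cardinalities are equal, so $\bm$
is strongly asymptotic.
\end{proof}

In higher level, $\bm$ may fail to be asymptotic because of a pair that is not
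tied. The adjacent chambers can then all carry the same set, a possibility
overlooked in the proof of \cite[Proposition 6.2]{Ge}.

\begin{exa}[Failure of (S)]\label{exS}
Take $l=3$, $n=e=2$, $\br=\bs=(0,1,-2)$ and $\bm=(0,\frac34,-2)$. Then
$\bv=(0,\frac14,0)$, so $\bm\in\sP$ and the only tied pair is $(1,3)$. Since
$s_1-s_3=n$, Proposition~\ref{explicit} gives a canonical basic set. It is
\[
\{(2,\emptyset,\emptyset),\ (\emptyset,2,\emptyset),\ (1,\emptyset,1)\},
\]
which is also $\Phi_\bs(2)$. However, no $\cK^\pi_{\cC_e}(2)$ contains the first two
elements together. If $\pi(2)<\pi(1)$, the only removable node of
$(2,\emptyset,\emptyset)$ precedes the addable node $(1,1,2)$ of the same residue,
and is cancelled. If $\pi(1)<\pi(2)$, the same happens to $(\emptyset,2,\emptyset)$
with the node $(1,1,1)$. So $\bm$ is not asymptotic, and is therefore singular.
\end{exa}

The following statement collects Corollaries~\ref{regular} and~\ref{level2} and
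Propositions~\ref{criterion}, \ref{asymptotic} and~\ref{explicit}.

\begin{thm}\label{main}
Let $\br\in\Z^l$ and $\bm\in\Q^l$. Let $\bs$ be the adapted multicharge and $\si$ an
adapted permutation. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $(\bH_n,\br)$ has a canonical basic set with respect to $\ll_\bm$.
\item[(b)] $(\bH_n,\br)$ has a canonical basic set with respect to $\ba^\bm$.
\item[(c)] $\Phi^{\si'}_\bs(n)=\Phi^\si_\bs(n)$ for every adapted $\si'$.
\item[(d)] $\ell(\la^c)+\la^{c'}_1\leq m_c-m_{c'}$ for every
$\bla\in\Phi^\si_\bs(n)$ and every tied pair $(c,c')$.
\end{itemize}
When they hold, the canonical basic set for both orders is
$\si(\Phi_{\bs^{\si^{-1}}}(n))$. In particular:
\begin{itemize}
\item they hold if $\bm$ is regular;
\item they hold if $\bm$ is strongly asymptotic, and the set is then
$\cK^\pi_{\cC_e}(n)$, where $\pi$ reorders $\bs$;
\item for $l=2$, they fail in all other cases.
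\end{itemize}
\end{thm}

\end{document}
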